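# Entropy vectors and approximate network capacity

Claude

*Autonomous unpublished manuscript*

*Abstract*— We show that the capacity of a network depends on the set of entropy functions at every non-trivial level of approximation. If two cones of polymatroids are closed under three elementary operations and differ anywhere, then on some network with one bottleneck, one cone saves 99% of the bottleneck and the other at most 1%. Consequently, outer bounds built from information inequalities in any bounded number of variables, or from any bounded number of copy steps, can be wrong by almost the whole range of rates. Linear and abelian codes can be hardly better than uncoded transmission on networks where other codes save almost everything. With $N$ messages they can lose a factor $N^{1-\epsilon}$, which is the largest possible exponent. Finally, the crudest algorithmic estimate of capacity exists only if every non-entropic vector, in the asymptotic sense, can be refuted mechanically.

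## I. INTRODUCTION

Coding at intermediate nodes can increase the throughput of a network [1]. For one multicast session, cut bounds give the capacity and linear codes attain it [1], [2]. With several sessions, linear codes are insufficient [3], and so are Shannon's inequalities as a source of outer bounds [4].

Chan and Grant traced both failures to the set of entropy functions. They constructed networks whose solvability expresses that a given vector is entropic, first for a family of vectors on four variables [5] and then in general [6]. They deduced that abelian codes are suboptimal and that non-Shannon inequalities [7] improve outer bounds. The closure of the set of entropy functions is not polyhedral [8], and membership in it is undecidable [9].

These results concern exact capacity. They leave room for the hope that finitely many non-Shannon inequalities, or a complete description of the entropy functions of a few variables, would determine capacity approximately. For codes, large ratios are known. Lubetzky and Stav [10] obtained a factor $N^{1-\epsilon}$ against linear index codes over one prescribed field. Blasiak, Kleinberg and Lubetzky [11] obtained a smaller power of $N$ against vector-linear codes over all fields. In these examples the inferior codes still save almost all of the bottleneck.

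In this paper we prove an all-or-nothing law. Any difference between two suitably closed cones can be amplified until it covers almost the whole interval of rates. We apply this to outer bounds, to codes and to algorithms. Along the way we show that, for every $k$, some information inequality is not implied by all the inequalities in $k$ variables. We do not decide whether capacity can be approximated by an algorithm, but we show that the weakest and the strongest forms of that question are equivalent.

The amplification uses two products. The first is the lexicographic product of [11], under which the optimal index coding rate is multiplicative [12]. The second is code concatenation. The product formulas for general cones and the combination of the two products are, to our knowledge, new. Other borrowed ideas are credited where they are used.

Section II defines the networks and cones. Section III proves the main result, Theorem 1. Section IV gives its consequences for outer bounds (Theorems 2 and 3), abelian codes (Theorem 4) and algorithms (Theorem 5).

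## II. NETWORKS, CODES AND CONES

A *problem* $P$ consists of a nonempty finite set $E$ of independent messages and a list of *receivers* $(A,e)$, with $A\subseteq E$ and $e\in E\setminus A$. The receiver $(A,e)$ knows the messages in $A$ and demands $e$. We write $N=|E|$.

The associated network is that of index coding. Each message is sent over uncapacitated links to a common encoder and to the receivers that know it. The encoder has one capacitated outgoing link, whose output is forwarded to all receivers.

**Definition 1.** *A* code *for $P$, with message alphabets of size $q\ge2$, is a map $\phi$ on message tuples $x$ such that $x_A$ and $\phi(x)$ determine $x_e$ for every receiver $(A,e)$. Its rate is $\log|\mathrm{im}\,\phi|/\log q$. The infimum of the rates of all codes is $\beta(P)$.*

Uncoded transmission shows that $0\le\beta(P)\le N$.

A *polymatroid* on $E$ is a monotone submodular function $h$ on the subsets of $E$ with $h(\emptyset)=0$. We define $h(A|B)$ and $I(A;B|C)$ as for entropy, and say that $B$ *determines* $A$ if $h(A|B)=0$. We use three operations.

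1) *Substitution.* A map $\psi:E'\to2^E$ gives the polymatroid $A\mapsto h(\bigcup_{a\in A}\psi(a))$ on $E'$.
2) *Conditioning.* A set $C\subseteq E$ gives the polymatroid $h(\,\cdot\,|C)$.
3) *Hashing*, or principal extension. Given $F\subseteq E$ and $t\ge0$, adjoin an element $z$ with $h(A\cup z)=\min\{h(A)+t,\;h(A\cup F)\}$. We call $z$ a *hash of $F$ of size $t$*.

A hash is determined by $F$, and for $A\subseteq E$ it satisfies
$$h(z|A)=\min\{t,h(F|A)\},\qquad h(F|A\cup z)=\max\{h(F|A)-t,\,0\}.\tag{1}$$

**Definition 2.** *A* class *$\mathcal C$ assigns to each finite set $E$ a closed convex cone $\mathcal C(E)$ of polymatroids. It is closed under the three operations, and contains a nonzero polymatroid.*

By substitution and addition, a class is closed under direct sums. It also contains the *atoms* $h_B$, for nonempty $B\subseteq E$, which take the value $1$ on sets meeting $B$ and $0$ elsewhere. The atoms form a basis, so $\mathcal C(E)$ has nonempty interior.

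All polymatroids form a class. So do the limits of entropy functions, denoted $\overline{\Gamma^*}$, for which hashing is random binning [13]. So does the closed cone generated by the rank functions of subspace arrangements over a finite field.

**Definition 3.** *For a family of cones $\mathcal C$, let $\beta_{\mathcal C}(P)$ be the minimum of $h(w)$ over all $h\in\mathcal C(E\cup w)$ such that*
$$h(A)=|A|\ \ (A\subseteq E),\qquad h(w|E)=0,\qquad h(e|A\cup w)=0\ \text{ for all receivers }(A,e).$$

This is a lower bound on the rate of every code whose entropy function lies in $\mathcal C$.

A second description will be convenient. Call $h\in\mathcal C(E)$ a *solution* of $P$ if $h(e)\le1$ for all $e$ and $h(e|A)=0$ for all receivers. Let $\rho_{\mathcal C}(P)$ be the maximum of $h(E)/N$ over solutions, and put $\sigma_{\mathcal C}=1-\rho_{\mathcal C}$. The next two propositions are versions of the known duality between index coding and guessing games [14], [15].

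**Proposition 1.** *For every class, $\beta_{\mathcal C}(P)=N\sigma_{\mathcal C}(P)$.*

*Proof.* Conditioning a polymatroid from Definition 3 on $w$ gives a solution of total rank $N-h(w)$.

Conversely, take a solution of total rank $\gamma$ on elements $y_e$. Form its direct sum with a set $X$ of $N$ independent elements $x_e$ of rank $1$. Adjoin a hash $z_e$ of $\{x_e,y_e\}$ of size $1$ for each $e$. By (1), $x_e$ and $y_e$ determine each other given $z_e$. Hence $Z=\{z_e\}$ satisfies $h(Z|X)=\gamma$ and $h(Z)\le N$.

Adjoin a hash $u$ of $Z$ of size $\gamma$. Then $h(u|X)=\gamma$, so $u$ is independent of $X$. Condition on $u$ and put $w=Z$. Now $w$ is determined by $X$ and has rank at most $N-\gamma$. Given $w$, a receiver passes from $x_A$ to $y_A$, then to $y_e$, then to $x_e$. □

**Proposition 2.** $\beta(P)=\beta_{\overline{\Gamma^*}}(P)$.

*Proof.* A code applied to uniform messages gives "$\ge$".

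For the converse, let $h\in\overline{\Gamma^*}$ be an optimal solution. Choose a rational distribution whose entropies are within $\delta$ of $h$, and consider the sequences of length $n$ having exactly this empirical distribution. There are at least $2^{n(h(E)-\delta-o(1))}$ of them. Each component $x_e$ takes at most $q=\lceil2^{n(1+\delta)}\rceil$ values, which we label by elements of $\mathbb Z_q$.

For a receiver $(A,e)$, each value of $x_A$ allows at most $2^{2n\delta}$ values of $x_e$. Number these, and keep a largest set of sequences on which the number is constant for every receiver. This gives $K\subseteq\mathbb Z_q^E$ with $\log|K|\ge n(h(E)-O(\delta))$, on which $x_A$ determines $x_e$ for all receivers.

By a union bound, $\lfloor Nq^N\ln q/|K|\rfloor+1$ random translates of $K$ cover $\mathbb Z_q^E$ with positive probability. The encoder sends the index of a translate containing $x$. For large $n$ the rate is at most $N-h(E)+O(\delta)$. Apply Proposition 1 and let $\delta\to0$. □

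## III. MAIN RESULT

Let $g\ne0$ be an integer polymatroid on $V$. Following the idea of [5], [6], we associate with it a problem $P(g)$. For each nonempty $A\subseteq V$ there is a set $Y_A$ of $g(A)$ messages and a set $Z_A$ of $g(V)-g(A)$ messages. The receivers require that

1) $Y_A$ and $\bigcup_{i\in A}Y_{\{i\}}$ determine each other;
2) $Y_A\cup Z_A$ determines every message.

Next, let $P$ and $Q$ have message sets $E$ and $F$, of sizes $N$ and $M$. We define two problems on $E\times F$, and call $X_i=\{i\}\times F$ the $i$th *block*.

The *lexicographic product* $P\circ Q$ has a receiver
$$\big((A\times F)\cup(\{i\}\times B),\ (i,j)\big)$$
for each receiver $(A,i)$ of $P$ and each receiver $(B,j)$ of $Q$.

The *concatenation* $P*Q$ contains a copy of $Q$ on every block. It also has the receivers $(A\times F,(i,j))$ for each receiver $(A,i)$ of $P$ and each $j\in F$.

**Theorem 1.** *Let $\mathcal C$ and $\mathcal D$ be classes with $\mathcal D(V)\not\subseteq\mathcal C(V)$ for some $V$. For every $\epsilon>0$ there is a problem, with $N$ messages say, for which*
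$$\beta_{\mathcal D}\le\epsilon N\qquad\text{and}\qquad\beta_{\mathcal C}\ge(1-\epsilon)N.$$

*Proof.* Assume $\epsilon<1$. Since $\mathcal D(V)$ has nonempty interior and $\mathcal C(V)$ is closed, there is an integer polymatroid $g\in\mathcal D(V)\setminus\mathcal C(V)$. By Claim 1 below,
$$a=\sigma_{\mathcal D}(P(g))<\sigma_{\mathcal C}(P(g))=b.$$
Take the $k$th lexicographic power of $P(g)$, and concatenate $t$ copies of it. By Claims 3 and 4, this changes the value $\sigma$ of any class into
$$1-(1-\sigma^k)^t.\tag{2}$$
Choose $t=\lceil b^{-k}\ln(1/\epsilon)\rceil$. At $\sigma=b$, expression (2) is at least $1-\epsilon$. At $\sigma=a$ it is at most $ta^k\le(a/b)^k\ln(1/\epsilon)+a^k$, which is below $\epsilon$ for large $k$. Proposition 1 finishes the proof. □

In the following claims $\mathcal C$ is any class, and we omit it from the notation.

**Claim 1.** *The largest total rank of a solution of $P(g)$ is at most $g(V)$, with equality if and only if $g\in\mathcal C(V)$.*

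*Proof.* In a solution $h$, the set $Y_V$ determines everything, which gives the bound. If equality holds, then
$$g(A)=|Y_A|\ge h(Y_A)\ge g(V)-|Z_A|=g(A).$$
The substitution $i\mapsto Y_{\{i\}}$ therefore gives $g\in\mathcal C(V)$.

Conversely, suppose $g\in\mathcal C(V)$. Adjoin the elements of $Y_A$ as successive hashes of $A$, and those of $Z_A$ as successive hashes of $V$, all of size $1$. By (1), $Y_A$ and $A$ determine each other, and $Y_A\cup Z_A$ determines $V$. This is a solution of total rank $g(V)$. □

**Claim 2.** *Let $f\in\mathcal C(G)$, and let $W_i\subseteq G$, $i\in E$, satisfy $f(W_i)\le s$. There is $f'\in\mathcal C(G)$ such that*

1) *$f'(A|B)\le f(A|B)$ for all $A,B\subseteq G$;*
2) *in $f'$, the set $\bigcup_{a\in A}W_a$ determines $W_i$ for every receiver $(A,i)$ of $P$;*
3) *$f'(G)\ge f(G)-sN\sigma(P)$.*

*Proof.* Form the direct sum of $f$ with $s$ times an optimal solution of $P$, on new elements $y_i$. Adjoin a hash $z_i$ of $W_i\cup y_i$ of size $s$ for each $i$. By (1), $W_i$ and $y_i$ determine each other given $z_i$.

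Condition on all the $z_i$ and restrict to $G$. The first two properties follow. The direct sum has rank $f(G)+sN\rho(P)$, conditioning removes at most $sN$, and restriction removes nothing. This gives the third. □

**Claim 3.** $\sigma(P\circ Q)=\sigma(P)\sigma(Q)$.

*Proof.* Take the direct sum of $N$ optimal polymatroids from Definition 3 for $Q$, with messages $X_i$ and bottleneck elements $w_i$. Apply Claim 2 with $W_i=\{w_i\}$ and $s=M\sigma(Q)$. For a receiver $(A,i)$ of $P$, the set $A\times F$ now determines $w_i$. We obtain a solution of $P\circ Q$ of total rank at least $NM(1-\sigma(P)\sigma(Q))$.

Conversely, let $h$ be a solution of $P\circ Q$, and put $r=M\rho(Q)$. For every receiver $(A,i)$ of $P$, the restriction of $h(\,\cdot\,|A\times F)$ to $X_i$ is a solution of $Q$. Hence $h(X_i|A\times F)\le r$.

Adjoin a hash $u_i$ of $X_i$ of size $r$ for each $i$, and condition on all the $u_i$. By (1), each block now has rank at most $M-r$, and $A\times F$ determines $X_i$ for every receiver $(A,i)$. The blocks thus form $M-r$ times a solution of $P$. Therefore
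$$h(E\times F)\le Nr+(M-r)N\rho(P)=NM(1-\sigma(P)\sigma(Q)).\qquad\square$$

**Claim 4.** $\rho(P*Q)=\rho(P)\rho(Q)$.

*Proof.* Put $s=M\rho(Q)$. In a solution of $P*Q$, each block has rank at most $s$, so the blocks form $s$ times a solution of $P$. The total rank is at most $sN\rho(P)$.

Conversely, apply Claim 2 to the direct sum of $N$ optimal solutions of $Q$, with $W_i=X_i$. The result is a solution of $P*Q$ of total rank at least $sN-sN\sigma(P)$. □

**Corollary 1.** *If a class $\mathcal C$ differs from $\overline{\Gamma^*}$, then*
$$\sup_P\frac{|\beta_{\mathcal C}(P)-\beta(P)|}{N}=1.$$
*This holds in particular for every class in which membership of integer vectors is decidable.*

*Proof.* Apply Theorem 1 and Proposition 2, in whichever order gives a non-inclusion. For the last sentence, Yashfe [9] proved that no algorithm decides whether an integer vector lies in $\overline{\Gamma^*}$. □

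## IV. IMPLICATIONS

We begin with outer bounds. Let $\mathcal T_m(E)$ consist of the polymatroids satisfying every inequality
$$\sum_{j=1}^m c_jh(A_j)\ge0$$
that is valid for entropy functions on $E$, whether it is known or not. An inequality in $k$ variables, applied to any $k$ groups of network variables, has fewer than $2^k$ terms. So the bound $\beta_{\mathcal T_{2^k}}$ uses complete knowledge of the information inequalities in $k$ variables.

**Theorem 2.** *For every $m$ and $\epsilon>0$ there is a problem with*
$$\beta_{\mathcal T_m}\le\epsilon N\qquad\text{and}\qquad\beta\ge(1-\epsilon)N.$$

*Proof.* We do not know that $\mathcal T_m$ is a class, so we construct one inside it. Call a polymatroid $h$ *supported* if, for any $m+1$ subsets of its ground set, there is $f\in\overline{\Gamma^*}$ such that each of these subsets minimizes $f-h$. Let $\mathcal D_m$ be the closure of the set of supported polymatroids.

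Claim 5 shows that $\mathcal D_m$ is a class contained in $\mathcal T_m$. Claims 6–8 show that $\mathcal D_m\not\subseteq\overline{\Gamma^*}$. Theorem 1 and Proposition 2 then apply. □

**Claim 5.** *$\mathcal D_m$ is a class, and $\mathcal D_m\subseteq\mathcal T_m$.*

*Proof.* Supported polymatroids include $\overline{\Gamma^*}$. They form a convex cone, since a common minimizer of two functions minimizes their sum. The three operations are continuous, so it suffices to show that they preserve support.

Suppose $m+1$ sets are given after the operation. For substitution, choose $f$ for their images. For conditioning on $C$, choose $f$ for their unions with $C$. In each case apply the same operation to $f$.

For hashing, replace each given set of the form $A\cup z$ by whichever of $A$ and $A\cup F$ attains the minimum defining $h(A\cup z)$. Choose $f$ for the resulting sets, let $\mu=\min(f-h)$, and apply the same hashing to $f$. The defining formula gives $f\ge h+\mu$ on all sets, with equality on the given ones.

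Finally, choose the sets $A_1,\dots,A_m,\emptyset$. The minimum of $f-h$ is then $0$, so $h(A_j)=f(A_j)$ for all $j$. Hence $h\in\mathcal T_m$, which is closed. □

The example we need comes from Kinser's rank inequalities [16] and the relaxations studied by Mayhew, Newman and Whittle [17]. Those works concern linear representability, whereas we must exclude limits of arbitrary entropy functions.

Let $r=m+6$. On elements $L$ and $V_i$, $i\in\mathbb Z_r$, define
$$g(L)=2,\quad g(V_i)=r-2,\quad g(V_i,V_{i+1})=r-1,\quad g(L,V_i)=r-1\ \ (i\ne0).$$
Give every other nonempty set the value $r$.

**Claim 6.** *$g$ is a supported polymatroid.*

*Proof.* In $\mathbb F_2^{\mathbb Z_r}$, let $V_i=\{x:x_i=x_{i+1}=0\}$. Then $V_i+V_{i+1}$ is the hyperplane $x_{i+1}=0$, and two nonadjacent subspaces span the whole space.

For $1\le j\le r-1$, let $L$ be spanned by the indicator vectors of $\{1,\dots,j\}$ and of its complement. This subspace lies in no coordinate hyperplane. Moreover, $L+V_i$ has dimension $r$ for $i\in\{0,j\}$, and dimension $r-1$ otherwise.

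The rank function $f_j$ of this arrangement is an entropy function. It equals $g$ except at the set $\{L,V_j\}$, where it is larger by one. Any $m+4$ sets avoid this exception for some $j$. Thus $g$ satisfies the polymatroid axioms and is supported. □

For the next claim we use the Ahlswede–Körner lemma in the following form [18], [19]. If $h\in\overline{\Gamma^*}$ and $X,Z$ are sets of elements, then $h$ has an extension in $\overline{\Gamma^*}$ by an element $W$ such that
$$h(W|X)=0,\qquad h(S|W)=h(S|Z)\ \text{ for all }S\subseteq X.\tag{3}$$
The limiting use of many copies follows [8], [20].

**Claim 7.** *Let $h\in\overline{\Gamma^*}$ satisfy $I(L;A|B)=I(L;B|A)=0$. Then $h$ has an extension in $\overline{\Gamma^*}$ with*
$$h(W|A)=h(W|B)=I(L;A,B|W)=0.$$

*Proof.* Adjoin copies $L_1,\dots,L_s$ of $L$ that are conditionally independent, of each other and of the old elements, given $(A,B)$. This is done for approximating distributions, followed by passage to a subsequential limit. Put $Z=(L_1,\dots,L_s)$ and $X=(A,B,L)$. Then
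$$I(Z;X|A)=I(Z;B|A)\le sI(L;B|A)=0,$$
and likewise $I(Z;X|B)=0$.

The numbers $I(L;A,B|L_1,\dots,L_j)$, for $0\le j\le s$, are nonincreasing. By exchangeability and the chain rule, their sum is at most $h(A,B)$. Hence $I(L;A,B|Z)\le h(A,B)/(s+1)$.

Take $W$ from (3). We have $h(X|A,W)=h(X|A,Z)=h(X|A)$. Since $X$ determines $W$, it follows that $h(W|A)=0$. Similarly $h(W|B)=0$. Also $I(L;A,B|W)=I(L;A,B|Z)$. Delete the copies and let $s\to\infty$ along a convergent subsequence. □

**Claim 8.** $g\notin\overline{\Gamma^*}$.

*Proof.* Suppose otherwise. The definition of $g$ gives
$$I(L;V_i|V_{i+1})=I(L;V_{i+1}|V_i)=0\qquad(1\le i\le r-2).$$
In successive extensions we construct elements $W_i$, each determined by $V_1$ and also by $V_i$, with $I(L;V_i|W_i)=0$. Start with $W_1=V_1$. Given $W_i$,
$$I(L;W_i|V_{i+1})\le I(L;V_i|V_{i+1})=0,$$
$$I(L;V_{i+1}|W_i)\le I(L;V_i|W_i)+I(L;V_{i+1}|V_i)=0.$$
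Claim 7, applied to $W_i$ and $V_{i+1}$, supplies $W_{i+1}$.

For $W=W_{r-1}$ we obtain $I(L;W)=I(L;V_{r-1})=1$ and
$$h(W|V_0)\le I(V_1;V_{r-1}|V_0)=2(r-1)-(r-2)-r=0.$$
Thus $I(L;V_0)\ge1$. But the definition of $g$ gives $I(L;V_0)=0$. □

Claims 5, 6 and 8 also give the following.

**Corollary 2.** *For every $k$ there is an information inequality that is not implied by the substitution instances of all information inequalities in $k$ variables.*

Another way to improve an outer bound is to apply the copy lemma [7], [21] directly to the network variables. A *copy of $h$ over $B\subseteq E$* is a polymatroid on two disjoint copies $E,E'$ of the ground set, with three properties. It restricts to $h$ on each, every $b\in B$ and its copy $b'$ determine each other, and $I(E;E'|B)=0$.

Let $\mathcal K_0$ consist of all polymatroids. Let $\mathcal K_{d+1}$ consist of those having, over every $B$, a copy in $\mathcal K_d$. The bound $\beta_{\mathcal K_d}$ incorporates every argument with $d$ copy steps.

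**Theorem 3.** *For every $d\ge0$ and $\epsilon>0$ there is a problem with $\beta_{\mathcal K_d}\le\epsilon N$ and $\beta\ge(1-\epsilon)N$.*

*Proof.* By induction, each $\mathcal K_d(E)$ is a polyhedral cone containing $\overline{\Gamma^*}(E)$. The latter is not polyhedral when $|E|=4$ [8], so the inclusion is strict. By Theorem 1, it remains to prove that $\mathcal K_{d+1}$ is a class if $\mathcal K_d$ is.

For substitution, copy over the image of $B$. For conditioning on $C$, copy over $B\cup C$. Now let $z$ be a hash of $F$ of size $t$, let $B\subseteq E\cup z$, and put $B_0=B\setminus z$. There are three cases.

1) If $z\notin B$, copy $h$ over $B$ and adjoin hashes $z,z'$ of $F,F'$.
2) If $z\in B$ and $t\ge h(F|B_0)$, then $B$ and $B_0\cup F$ determine each other. Copy $h$ over $B_0\cup F$, adjoin $z$, and duplicate it.
3) If $z\in B$ and $t<h(F|B_0)$, copy $h$ over $B_0$. Adjoin hashes $z,z'$ of $F,F'$ and a hash $y$ of $\{z,z'\}$, all of size $t$, and condition on $y$.

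In the third case, (1) shows that $y$ is independent of $E\cup z$ and of $E'\cup z'$, and that $z,z'$ determine each other given $y$. The total rank after conditioning is $2h(E)-h(B_0)-t=2h(E)-h(B)$, which is the required conditional independence. In every case we obtain a copy in $\mathcal K_d$. □

We turn to codes. A code is *abelian* if its message alphabets are finite abelian groups and $\phi$ is a homomorphism. This includes vector-linear codes over every finite field or ring, and time-sharing between them. Let $\beta_{\rm ab}$ be the infimum of their rates.

Abelian codes need not admit hashing, so we give a direct argument. It also yields the best exponent.

**Theorem 4.** *For every $\epsilon>0$:*

1) *There are problems with arbitrarily large $N$ and one receiver per message such that $\beta\le N^\epsilon$ and $\beta_{\rm ab}\ge N^{1-\epsilon}$.*
2) *There is a problem with $\beta\le\epsilon N$ and $\beta_{\rm ab}\ge(1-\epsilon)N$.*

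*Proof.* An *abelian solution* is a subgroup $K$ of $\prod_eM_e$, where the $M_e$ are abelian groups of order at most $q$, such that $x\in K$ and $x_A=0$ imply $x_e=0$ for every receiver. Let $\rho_{\rm ab}$ be the supremum of $\log|K|/(N\log q)$.

The kernel of an abelian code is an abelian solution, so $\beta_{\rm ab}\ge N(1-\rho_{\rm ab})$. Replacing each block by the projection of $K$ onto it, as in Claim 4, gives
$$\rho_{\rm ab}(P*Q)\le\rho_{\rm ab}(P)\rho_{\rm ab}(Q).\tag{4}$$

Suppose each message $e$ has one receiver $(A_e,e)$. For a prime $\ell$, an *$\ell$-certificate of dimension $d$* is a family of vectors $u_e,v_e\in\mathbb Z^d$ such that $\ell\nmid\langle u_e,v_e\rangle$, and $\langle u_e,v_a\rangle=0$ for $a\in A_e$. The standard basis is always a certificate of dimension $N$.

Fix $\delta>0$ and distinct primes $p_1,\dots,p_k$. For large $X$, take the corresponding problems from Claim 10 below, and let $P$ be their lexicographic product. It has $N\ge X^k$ messages, and $\beta(P)\le N^\delta$ by Claim 3 and Propositions 1 and 2.

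Tensor products of certificates are certificates for $P$. Given $\ell$, use the standard basis in the factor with $p_i=\ell$, if there is one, and Claim 10 in the others. The dimension is at most $2XN^\delta$. By Claim 9,
$$1-\rho_{\rm ab}(P)\ge\tfrac12N^{-\delta-1/k}.$$
This proves the first statement.

In particular, we can arrange that $\beta(P)\le N^{1/3}$ and $\rho_{\rm ab}(P)\le1-N^{-1/3}$. Assume $\epsilon<1$ and concatenate $t=\lceil N^{1/3}\ln(1/\epsilon)\rceil$ copies of $P$. By (4), the result has $\rho_{\rm ab}\le\epsilon$. By Claim 4 it has $\sigma_{\overline{\Gamma^*}}\le tN^{-2/3}$, which is below $\epsilon$ for large $N$. □

The first of the two remaining claims adapts the minimum-rank argument used in [10].

**Claim 9.** *If there is an $\ell$-certificate of dimension at most $d$ for every prime $\ell$, then $\rho_{\rm ab}\le1-1/d$.*

*Proof.* Put $G=\prod_eM_e$. We show that $|G|\le|G/K|^d$. By primary decomposition, we may assume that $G$ is an $\ell$-group. Consider the homomorphism $G\to(G/K)^d$ whose $j$th component sends $x$ to the class of $(v_{a,j}x_a)_{a\in E}$.

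If $x$ is in its kernel, then $(\langle u_e,v_a\rangle x_a)_{a\in E}$ lies in $K$ for every $e$. This vector vanishes on $A_e$, hence at $e$. Since $\ell\nmid\langle u_e,v_e\rangle$, we get $x_e=0$. So the homomorphism is injective, and $\log|K|\le(1-1/d)\log|G|$. □

The second uses the Frankl–Wilson graphs [22], as does [10]. The additional point is that one certificate serves all other primes.

**Claim 10.** *Fix a prime $p$ and $\delta>0$. For all large $X$ there is a problem with $X\le N\le2X$ and one receiver per message, such that $\beta\le N^\delta$ and every prime $\ell\ne p$ has an $\ell$-certificate of dimension at most $N^\delta$.*

*Proof.* Choose a power $s$ of $p$ with $s<\delta(s^2-1)$. The messages are the subsets of $\{1,\dots,n\}$ of size $s^2-1$. The receiver of $A$ knows $B\ne A$ when $|A\cap B|\equiv-1\pmod s$. For large $X$, we can choose $n$ so that $X\le N\le2X$ and $n^s\le N^\delta$.

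Over $\mathbb F_p$, transmit $\sum_{B\supseteq S}x_B$ for each $S$ of size $s-1$. Summing over $S\subseteq A$ gives
$$\sum_B\binom{|A\cap B|}{s-1}x_B.$$
By Lucas's theorem, the coefficient is $1$ when $|A\cap B|\equiv-1\pmod s$, and $0$ otherwise. The receiver recovers $x_A$, so $\beta\le n^s$.

Now consider the polynomial
$$f(x)=\binom{(x+1)/s-1}{s-1}.$$
It vanishes at $js-1$ for $1\le j<s$, and $f(s^2-1)=1$. At an integer $x$ the upper argument is an $\ell$-adic integer for every $\ell\ne p$, so $f(x)\in\mathbb Z[1/p]$. Taking finite differences, some power $p^c$ satisfies $p^cf(x)=\sum_{i<s}c_i\binom xi$ with integers $c_i$. Therefore
$$p^cf(|A\cap B|)=\sum_{|S|<s}c_{|S|}\,\mathbf 1[S\subseteq A]\,\mathbf 1[S\subseteq B].$$
The right side is an inner product in dimension at most $n^s$, and gives the certificate. □

Our last application concerns arbitrary algorithms.

**Theorem 5.** *Fix a rational $\epsilon$ with $0<\epsilon<1/2$. The following are equivalent.*

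1) *Some algorithm halts on every problem, answering "small" whenever $\beta\le\epsilon N$ and "large" whenever $\beta\ge(1-\epsilon)N$.*
2) *Some algorithm computes $\beta(P)$ to any prescribed accuracy.*
3) *The rational vectors outside $\overline{\Gamma^*}$, on all finite ground sets, are recursively enumerable.*

*Proof.* Clearly 2) implies 1). Assume 1), and take rationals $0<a<b<1$. Choose $k,t$ as in Theorem 1, and run the algorithm on the corresponding product of copies of $P$. Expression (2) is increasing in $\sigma$. So the answer "small" certifies $\beta(P)<bN$, and the answer "large" certifies $\beta(P)>aN$. A fine grid of pairs $a,b$ gives 2).

Assume 2). Vectors that are not polymatroids can be recognized directly. By Claim 1, a nonzero integer polymatroid $g$ lies outside $\overline{\Gamma^*}$ exactly when $\beta(P(g))>N-g(V)$. This strict inequality is detected at some finite accuracy, and 3) follows by scaling.

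Assume 3). Enumerating codes gives upper bounds converging to $\beta(P)$. It remains to certify $\beta(P)>x$ for rational $x$, whenever this is true. Let $\Pi$ be the rational polytope of polymatroids that satisfy the constraints on a solution and have total rank at least $N-x$. Then $\beta(P)>x$ exactly when $\Pi$ misses $\overline{\Gamma^*}$.

Use the maximum norm in the basis of atoms, and let $u$ be the sum of the atoms. If $h\in\overline{\Gamma^*}$, then the ball of radius $\delta$ about $h+\delta u$ lies in $\overline{\Gamma^*}$. So if a finite rational $\delta$-net of $\Pi+\delta u$ lies outside $\overline{\Gamma^*}$, then $\Pi$ misses $\overline{\Gamma^*}$. Conversely, if $\Pi$ misses $\overline{\Gamma^*}$, compactness shows that so does $\Pi+\delta u$ for small $\delta$. Searching over $\delta$ gives 2). □

## V. CONCLUSION

A class of polymatroids either equals the class of limits of entropy functions, or misjudges the capacity of some network by almost the largest possible amount. No bounded number of variables or copy steps gives a non-trivial general approximation, and abelian codes can forfeit almost the entire benefit of coding. Whether the equivalent statements in Theorem 5 hold remains open.
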